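\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\eps}{\epsilon}
\newcommand{\clh}{{\cal H}}
\newcommand{\clm}{{\cal M}}
\newcommand{\cpt}{{\cal B}_0({\cal H})}
\newcommand{\seq}{\subseteq}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Lifting and Regularity of Operators\\ on Extensions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\bf Abstract}

Let $K$ be an essential ideal in a separable $C^*$-algebra $A$. We determine
what a semiregular operator on $A$ that is regular on $K$ can look like modulo
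$K$. Every formally adjoint pair of closed densely defined operators on $A/K$
is the image of $(S,S^*)$ for such an operator $S=S^{**}$, and every closed
densely defined symmetric operator is the image of a self-adjoint one. This
gives the exact form of a theorem of Pal: an operator on $A/K$ forces all its
closed lifts of this kind to be regular if and only if its domain maps onto
every primitive quotient of $A/K$. The lifting problem is also solved for
ideals that are not essential.\\[2ex]
{\bf AMS Subject Classification No.:} 46L08, 46L05, 47L60
\end{quotation}

\section{Introduction}

Unbounded operators on Hilbert $C^*$-modules represent classes in KK-theory and
serve as coordinate functions on noncompact quantum groups. In both roles they
have to be {\em regular} (\cite{bj}, \cite{wo}): the operator $S$ must be
closed, $S$ and $S^*$ must be densely defined, and $1+S^*S$ must have dense
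range. The last condition is the hard one to check. Pal (\cite{pa1}) called $S$
{\em semiregular} if $S$ and $S^*$ are densely defined, reduced the study of
such operators to the case of a $C^*$-algebra viewed as a module over itself,
and asked when regularity comes for free. In \cite{pa2} he considered an
essential ideal $K$ in a separable $C^*$-algebra $A$, with quotient map $\pi$,
and a closed semiregular operator $S$ on $A$ whose restriction to $K$ is
regular. His main result (theorem~3.1 there) is that $S^{**}$ is regular if
\begin{equation}\label{pal}
\bigl(Z(A/K)\cap\pi(D(S))\bigr)\,A/K\quad\mbox{is total in }A/K,
\end{equation}
where $Z$ denotes the centre. This covers unital and abelian quotients. An
operator of Hilsum (\cite{hil}) shows that some hypothesis is needed.

Pierrot (\cite{pi}) and Kaad and Lesch (\cite{kl}) later proved that regularity
can be tested in irreducible representations. De Commer and Flor\'e
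(\cite{df}, theorem~2.4) deduced that closed semiregular operators are regular
on any $C^*$-algebra whose primitive quotients are all unital. Their argument
works equally well modulo an ideal. It shows that, in Pal's situation, $S$
itself is regular under the weaker condition
\begin{equation}\label{new}
D(S)+Q=A\quad\mbox{for every primitive ideal }Q\supseteq K.
\end{equation}
We record this as proposition~\ref{suff} and claim no novelty for its proof. In
the negative direction there are the examples of \cite{hil}, \cite{pa1} and
\cite{kl}, all obtained by varying the boundary condition of one symmetric
operator over a parameter space. These results do not say whether (\ref{new})
is the right condition. Nor do they say which operators on $A/K$ can arise
from $S$ in the first place.

We answer both questions. The operators $S$ and $S^*$ induce closed densely
defined operators $\pi(S)$ and $\pi(S^*)$ on $A/K$, which are formal adjoints
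of each other. Our main result, theorem~\ref{lift}, says that for $A$ separable
and $K$ essential {\em nothing more can be said about them}. Every formally
adjoint pair of closed densely defined operators on $A/K$ equals
$(\pi(S),\pi(S^*))$ for some $S=S^{**}$ that is regular on $K$, and a symmetric
operator lifts to a self-adjoint one. For an arbitrary ideal, a pair lifts
exactly when its members are true adjoints on the annihilator of $K$. It
follows (theorem~\ref{exact}) that, for essential $K$, condition (\ref{new})
is optimal operator by operator. Whenever it fails for $S$, there is an
operator with {\em the same image on $A/K$} that is regular on $K$ and whose
double adjoint is not regular. Thus no hypothesis on $\pi(D(S))$, or even on
$\pi(S)$, can do better. We also show that Pal's conclusion holds for all $S$
if and only if the primitive quotients of $A/K$ are unital
(theorem~\ref{alg}). For this, $A$ and $K$ need only be $\sigma$-unital.

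Where does the difficulty lie? An operator $S=S^{**}$ is determined by its
restriction to an essential ideal, and has the largest domain compatible with
that restriction. So one has to build a regular operator on $K$ that admits
all the prescribed elements to the domain and keeps all the others out. We do
this by writing the given pair as an exact graph limit of bounded elements
(compare \cite{rs}, section~VIII.7), and then lifting these elements with
quasicentral approximate identities (\cite{ar}, \cite{ap}). The idea of
shrinking a domain by making an operator oscillate near the quotient comes
from Hilsum's example. Section~2 contains the preliminaries, section~3 the
lifting theorem, section~4 the regularity criteria, and section~5 two examples.

\vspace{1ex}
\noindent{\bf Notations.} Ideals are closed and two-sided unless stated
otherwise. Throughout, $K$ is an ideal in $A$, $B=A/K$, and $\pi:A\to B$ is the
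quotient map. We write $K^\perp$ for the annihilator of $K$ in $A$, $M(A)$ for
the multiplier algebra, $\tilde A$ for the unitization, and $\cpt$ for the
compact operators on a separable infinite dimensional Hilbert space. Elements
$g=(a,b)$ of $A^2=A\oplus A$ are columns, with inner product $g^*g'$, and
$J(a,b)=(-b,a)$. Separability is assumed only where it is stated. We use
Kadison's transitivity theorem in the following form (\cite{pe}, 2.7.5). If
$\rho$ is an irreducible representation of $B$, any bounded operator $T$ on
its space agrees on a given finite dimensional subspace with some $\rho(b)$,
where $\|b\|\leq\|T\|+1$, and $b$ can be taken self-adjoint if $T$ is.

\section{Passage to a Quotient}

An operator on $A$ is a linear map $S$ from a right ideal $D(S)$ into $A$ with
$S(ab)=(Sa)b$. If $S$ is densely defined, its graph satisfies
$G(S)^\perp=JG(S^*)$. By Woronowicz's criterion (\cite{wo}; \cite{la},
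theorem~9.3 and proposition~9.5), a closed semiregular $S$ is regular if and
only if $G(S)+JG(S^*)=A^2$. In that case $S=S^{**}$, and the projection onto
$G(S)$, called the {\em graph projection}, lies in $M_2(M(A))$. An element
$t\in A$ acts by left multiplication. Its graph projection
\[
p(t)=\begin{pmatrix}1\\ t\end{pmatrix}(1+t^*t)^{-1}
\begin{pmatrix}1&t^*\end{pmatrix}\in M_2(\tilde A)
\]
is respected by homomorphisms, and for $g\in A^2$,
\begin{equation}\label{dist}
\dist(g,G(t))=\|(1-p(t))g\|,\qquad \dist(g,G(t^*))=\|p(t)Jg\|.
\end{equation}

\begin{dfn}
A {\em pair} $(S,S')$ on $A$ consists of two closed densely defined operators
with $G(S)\perp JG(S')$, that is, $S'\seq S^*$. It is {\em regular} if
$G(S)+JG(S')=A^2$.
\end{dfn}

If $(S,S')$ is a pair, so is $(S',S)$. The module $G(S)+JG(S')$ is closed,
being an orthogonal sum of closed submodules. The pair is regular exactly when
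$S$ is regular and $S'=S^*$. Much of the next two lemmas is, in a different
language, in sections~2 and~3 of \cite{pa2}.

\begin{lmma}\label{quot}
Let $(S,S')$ be a pair on $A$.
\begin{enumerate}
\item $G(S)\cap K^2$ is the graph of a closed densely defined operator $S|_K$
on $K$, and $(S|_K)^*=S^*|_K$.
\item $\pi(G(S))$ is the graph of a closed densely defined operator $\pi(S)$
on $B$.
\item $(S|_K,S'|_K)$ and $(\pi(S),\pi(S'))$ are pairs. The first is regular if
and only if $G(S)+JG(S')\supseteq K^2$, and $(S,S')$ is regular if and only if
both are.
\end{enumerate}
\end{lmma}

\prf Let $(u_\lambda)$ be an approximate identity of $K$. For $g\in G(S)$ we
have $gu_\lambda\in G(S)\cap K^2$.

1. The domain contains $D(S)K$, which is dense in $K$. If $f\in K^2$ is
orthogonal to $G(S)\cap K^2$, then $f^*g=\lim f^*gu_\lambda=0$ for all
$g\in G(S)$. This gives the formula for the adjoint.

2. Since $\|\pi(g)\|=\lim\|g-gu_\lambda\|$, the map
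$G(S)/(G(S)\cap K^2)\to B^2$ is isometric, so $\pi(G(S))$ is closed. If
$a\in D(S)\cap K$, then $b^*Sa=(S'b)^*a\in K$ for all $b$ in the dense set
$D(S')$, so $Sa\in K$. Hence $\pi(G(S))$ is a graph, and its domain
$\pi(D(S))$ is dense.

3. Orthogonality is inherited. Put $N=G(S)+JG(S')$. If $g\in G(S)$,
$g'\in G(S')$ and $g+Jg'\in K^2$, then $\pi(g)$ and $\pi(Jg')$ are orthogonal
with sum zero, so both vanish. Thus $N\cap K^2=G(S|_K)+JG(S'|_K)$. Finally,
$N=A^2$ if and only if $N\supseteq K^2$ and $\pi(N)=B^2$.\qed

\begin{lmma}\label{ess}
Let $K$ be essential, so that $A\seq M(K)$. Let $S$ be a closed semiregular
operator on $A$ such that $S|_K$ is regular, with graph projection $P$. Then
\[
G(S^{**})=\{g\in A^2:Pg=g\},\qquad JG(S^*)=\{g\in A^2:Pg=0\}.
\]
In particular, $S^{**}$ is regular if and only if $PA^2\seq A^2$.
\end{lmma}

\prf As $K$ is essential, $g\perp G(S)$ if and only if $gk\perp G(S)$ for all
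$k\in K$. By lemma~\ref{quot}, this means $Pgk=0$ for all $k$. This proves the
second formula. The first follows in the same way from
$G(S^{**})=(JG(S^*))^\perp$. The last assertion holds because
$S^{***}=S^*$.\qed

\begin{lmma}\label{qc}
Let $F,F'\seq A$ be finite, and let $x\in B$ satisfy $\|x\pi(a)\|<\eps$ for
$a\in F$ and $\|x^*\pi(a')\|<\eps$ for $a'\in F'$. Then $x$ has a lift
$y\in A$, self-adjoint if $x$ is, with $\|ya\|<\eps$ for $a\in F$ and
$\|y^*a'\|<\eps$ for $a'\in F'$.
\end{lmma}

\prf Take a lift $y_0$, self-adjoint if $x$ is. Take an approximate identity
$(u_\lambda)$ of $K$ that is quasicentral in $A$ (\cite{pe}, 3.12.14), and put
$y=(1-u_\lambda)y_0(1-u_\lambda)$. Then
\[
\|ya\|\leq\|y_0a(1-u_\lambda)\|+\|y_0\|\,\|u_\lambda a-au_\lambda\|
\longrightarrow\|x\pi(a)\|,
\]
and likewise for $y^*a'$. So a large $\lambda$ will do.\qed

\section{Lifting}

Our first aim is to approximate a pair on $B$ by elements of $B$. This starts
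with an interpolation formula.

\begin{lmma}\label{interp}
Let $\clm$ be a von Neumann algebra on a Hilbert space $H$. Let
$x,y:H^m\to H$ and $x',y':H^{m'}\to H$ be rows with entries in $\clm$ such that
\[
x'^*y=y'^*x,\qquad \ker x\seq\ker y,\qquad \ker x'\seq\ker y'.
\]
Then there are $t_\eps\in\clm$ such that $t_\eps x\to y$ and
$t_\eps^*x'\to y'$ boundedly and strongly as $\eps\downarrow0$. If $x=x'$ and
$y=y'$, they can be taken self-adjoint.
\end{lmma}

\prf Put $r=(xx^*+\eps)^{-1}$, $r'=(x'x'^*+\eps)^{-1}$ and
\[
t_\eps=yx^*r+r'x'y'^*-r'x'(x'^*y)x^*r.
\]
This is self-adjoint if $x=x'$ and $y=y'$. Using $x'^*y=y'^*x$ and
$1-x^*rx=\eps(x^*x+\eps)^{-1}$, one finds
\[
y-t_\eps x=(\eps r')\,y\,\eps(x^*x+\eps)^{-1},\qquad
y'-t_\eps^*x'=(\eps r)\,y'\,\eps(x'^*x'+\eps)^{-1}.
\]
In each product the outer factors are contractions. The right hand factors
tend strongly to the projections onto $\ker x$ and $\ker x'$, which are
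annihilated by $y$ and $y'$ respectively.\qed

Let $(R,R')$ be a pair on $B$. Given finite sets $F\seq D(R)$ and
$F'\seq D(R')$ and a number $\eps>0$, call $t\in B$ an
{\em $(F,F',\eps)$-approximant} if
\[
\|td-Rd\|<\eps\quad(d\in F),\qquad \|t^*d'-R'd'\|<\eps\quad(d'\in F').
\]
When $R=R'$, we require in addition that $t=t^*$.

\begin{lmma}\label{key}
Approximants exist for all $F,F',\eps$. Moreover, for each
$g\in B^2\setminus G(R)$ there is a $\delta>0$ such that, for all $F,F',\eps$,
some $(F,F',\eps)$-approximant $t$ satisfies $\dist(g,G(t))>\delta$.
\end{lmma}

\prf Let $B$ act on $H$ in its universal representation, and put $\clm=B''$.
The matrices whose columns lie in $G(R)$ form a closed right ideal in
$M_2(B)$. This right ideal contains an increasing left approximate identity
$(w_\lambda)$, which converges strongly to the projection $E\in M_2(\clm)$
onto the closed span of $G(R)H$. Let $g\in B^2$. If $Eg=g$, then the elements
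$w_\lambda g\in G(R)$ tend to $g$ in the weak topology of the Banach space
$B^2$, so $g\in G(R)$. Hence
\begin{equation}\label{nonzero}
(1-E)g\neq0\quad\mbox{whenever }g\notin G(R).
\end{equation}

Fix $g\in B^2$. If $R=R'$, assume for the moment that
\begin{equation}\label{neutral}
g\in G(R^*),\qquad g^*Jg=0.
\end{equation}
Write $(1-E)g=J(x_0,y_0)$ with $x_0,y_0\in\clm$. Orthogonality to $G(R)$ says
that $d^*y_0=(Rd)^*x_0$ for all $d\in D(R)$. Form the rows
\[
x=(d)_{d\in F},\quad y=(Rd)_{d\in F},\quad
x'=\bigl(x_0,(d')_{d'\in F'}\bigr),\quad y'=\bigl(y_0,(R'd')_{d'\in F'}\bigr).
\]
Then $d^*y'=(Rd)^*x'$ for all $d\in D(R)$, and $d'^*y=(R'd')^*x$ for all
$d'\in D(R')$. The first identity gives $x'^*y=y'^*x$. Since the domains are
dense, the two identities give $\ker x'\seq\ker y'$ and $\ker x\seq\ker y$. So
lemma~\ref{interp} applies. If $R=R'$, we enlarge $F$ and $F'$ so that they
coincide, and apply the lemma with $x',y'$ in both places. For this we need
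$x_0^*y_0=y_0^*x_0$. Now $EJE=0$ because $R$ is symmetric, and $EJg=0$ because
$g\in G(R^*)$. Therefore
\[
y_0^*x_0-x_0^*y_0=g^*(1-E)J(1-E)g=g^*Jg=0,
\]
as required.

Fix a unit vector $\xi\in H$, and put $\eta=x_0\xi$ and $\zeta=y_0\xi$.
Consider the real-linear map
\[
\Phi(t)=\bigl((td)_{d\in F},\,(t^*d')_{d'\in F'},\,t^*\eta\bigr)
\in B^F\oplus B^{F'}\oplus H,
\]
defined on $B$, or on its self-adjoint part if $R=R'$. We claim that
$w=((Rd)_d,(R'd')_{d'},\zeta)$ lies in the norm closure of its range. Let $f$
be a continuous real-linear functional vanishing on the range. It extends to
$\clm^F\oplus\clm^{F'}\oplus H$, continuously for the $\sigma$-weak topology
on $\clm$ and the weak topology on $H$. By $\sigma$-weak density,
$f(\Phi(t))=0$ for all $t\in\clm$, or for all self-adjoint $t\in\clm$ if
$R=R'$. Taking $t=t_\eps$ from lemma~\ref{interp} and passing to the limit, we
get $f(w)=0$. The claim follows from the Hahn--Banach theorem. So there are
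$(F,F',\eps)$-approximants $t$ with $t^*\eta$ arbitrarily close to $\zeta$.
The case $g=0$ proves the first assertion.

Now let $g\notin G(R)$. By (\ref{nonzero}) we can choose $\xi$, independently
of $F,F',\eps$, so that $\Omega=(1-E)g\xi=(-\zeta,\eta)$ is nonzero. The
vector $\Omega_t=(-t^*\eta,\eta)$ is orthogonal to $G(t)H$, so
\[
\|\Omega_t\|\,\dist(g,G(t))\geq|\langle\Omega_t,g\xi\rangle|.
\]
We can make $\Omega_t$ as close to $\Omega$ as we like, and
$\langle\Omega,g\xi\rangle=\|\Omega\|^2$. Hence $\delta=\|\Omega\|/2$ works.

It remains to treat the case where $R=R'$ and (\ref{neutral}) fails. The
graphs of all self-adjoint $t$ lie in the closed set $\{f:f^*Jf=0\}$. This
settles the case $g^*Jg\neq0$. If $g\notin G(R^*)$, choose $d\in D(R)$ with
$(d,Rd)^*Jg\neq0$. For self-adjoint $t$ we have $(d,td)\perp JG(t)$, so
\[
\|(d,td)\|\,\dist(g,G(t))\geq\|(d,td)^*Jg\|.
\]
Adding $d$ to $F$ and decreasing $\eps$, we again get a positive lower bound
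that depends only on $g$.\qed

\begin{ppsn}\label{graph}
Let $(R,R')$ be a pair on a separable $C^*$-algebra $B$, and let $(d_j)$ and
$(d_j')$ be sequences in $D(R)$ and $D(R')$. There are $t_n\in B$, self-adjoint
if $R=R'$, such that
\begin{enumerate}
\item $\|t_nd_j-Rd_j\|<2^{-n-3}$ and $\|t_n^*d_j'-R'd_j'\|<2^{-n-3}$ for
$j\leq n$;
\item if $\dist(g,G(t_n))\to0$ then $g\in G(R)$, and if
$\dist(g,G(t_n^*))\to0$ then $g\in G(R')$.
\end{enumerate}
\end{ppsn}

\prf For $g\notin G(R)$, let $\delta(g)$ be as in lemma~\ref{key}. By
separability, countably many of the open balls with centre $g$ and radius
$\delta(g)/2$ cover $B^2\setminus G(R)$. Applying the lemma to $(R',R)$, cover
$B^2\setminus G(R')$ in the same way. List the balls of both covers in one
sequence, in which each occurs infinitely often. Choose $t_n$ to satisfy
part~1 and to have the following property. If the $n$th ball has centre $g$,
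then $\dist(g,G(t_n))>\delta(g)$ if the ball belongs to the first cover, and
$\dist(g,G(t_n^*))>\delta(g)$ if it belongs to the second. Each point of the
ball is then at distance more than $\delta(g)/2$ from the relevant graph for
infinitely many $n$. This proves part~2.\qed

Next we transfer such a sequence to $A$. Put $C=A/(K+K^\perp)$, and let
$\sigma:A\to C$ be the quotient map. A bar will denote the image in $C$ of an
element of $B$, or of an operator on $B$. When $K$ is essential, $C=B$ and
$\sigma=\pi$.

\begin{ppsn}\label{transfer}
Let $K$ be $\sigma$-unital. Let $(d_j)$ and $(d_j')$ be sequences in $B$, each
generating a dense right ideal, and let $t_n\in B$ satisfy
\begin{equation}\label{rate}
\|(t_{n+1}-t_n)d_j\|<2^{-n},\qquad\|(t_{n+1}-t_n)^*d_j'\|<2^{-n}
\qquad(j\leq n).
\end{equation}
Let $(m_i)$ be a sequence in $\tilde A$ and $(g_j)$ a sequence in $A^2$. Then
there is a pair $(S,S')$ on $A$, with $S=S'$ if all the $t_n$ are self-adjoint,
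such that
\begin{enumerate}
\item $(S|_K,S'|_K)$ is regular;
\item $d_j\in D(\pi(S))$ and $d_j'\in D(\pi(S'))$, with
$\pi(S)d_j=\lim_nt_nd_j$ and $\pi(S')d_j'=\lim_nt_n^*d_j'$;
\item if $P$ is the graph projection of $S|_K$, then for all $i,j$,
\[
\limsup_n\|\sigma(m_i)\,p(\bar t_n)\,\sigma(g_j)\|\leq\|m_iPg_j\|,
\]
and the same holds with $1-p(\bar t_n)$ and $1-P$ in place of $p(\bar t_n)$
and $P$. The norm on the right is that of $M(K)^2$.
\end{enumerate}
\end{ppsn}

\prf Fix a strictly positive $k\in K$, and lifts $a_j,a_j'\in A$ of
$d_j,d_j'$. We construct lifts $s_n$ of $t_n$, self-adjoint if all the $t_n$
are, together with increasing finite sets $F_n,F_n'\seq A$. Start with any
such lift $s_1$ and with $F_0=F_0'=\{k\}$. Suppose that $s_n$, $F_{n-1}$ and
$F_{n-1}'$ have been chosen.

The kernel of $A\to M(K)$ is $K^\perp$. So if $(u_\lambda)$ is an approximate
identity of $K$, then $\lim\|wu_\lambda\|\geq\|\sigma(w)\|$ for every
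$w\in A^2$. We can therefore choose a contraction $v_n\in K$ with
\begin{equation}\label{see}
\|wv_n\|\geq\|\sigma(w)\|-1/n
\end{equation}
for the finitely many elements $w=m_ip(s_n)g_j$ and $w=m_i(1-p(s_n))g_j$ with
$i,j\leq n$. Put
\[
Z_n=\{(k,0),\ (0,k),\ g_1v_n,\ \ldots,\ g_nv_n\}\seq K^2.
\]
Splitting $\kappa\in Z_n$ by means of $p(s_n)$, we can write
\begin{equation}\label{split}
\kappa=(y,s_ny)+J(y',s_n^*y'),\qquad y,y'\in K.
\end{equation}
Let $F_n$ consist of $F_{n-1}$, the element $a_n$ and all these $y$. Let
$F_n'$ consist of $F_{n-1}'$, the element $a_n'$ and all these $y'$. Then
$\pi(F_n)\seq\{0,d_1,\ldots,d_n\}$, and similarly for $F_n'$. By (\ref{rate})
and lemma~\ref{qc}, there is a lift $s_{n+1}$ of $t_{n+1}$ with
\[
\|(s_{n+1}-s_n)a\|<2^{-n}\quad(a\in F_n),\qquad
\|(s_{n+1}-s_n)^*a'\|<2^{-n}\quad(a'\in F_n').
\]
This completes the induction.

Define $S_0a=\lim s_na$ and $S_0'a=\lim s_n^*a$, each on the right ideal where
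the norm limit exists. These two operators are formal adjoints, and they
coincide if the $s_n$ are self-adjoint. The domain of $S_0$ contains every
$F_n$. Its closure therefore contains $\overline{kA}=K$ and all the $a_j$, and
so equals $A$. The same applies to $S_0'$. Hence both operators are closable,
and their closures $S,S'$ form a pair. Part~2 is clear, and
\[
\|Sa-s_na\|\leq2^{1-n}\quad(a\in F_n),\qquad
\|S'a'-s_n^*a'\|\leq2^{1-n}\quad(a'\in F_n').
\]

For $\kappa\in Z_n$ as in (\ref{split}), the element
$\tilde\kappa=(y,Sy)+J(y',S'y')$ lies in $G(S|_K)+JG(S'|_K)$, and
$\|\kappa-\tilde\kappa\|\leq2^{2-n}$. This closed submodule therefore contains
$(k,0)$ and $(0,k)$, so it equals $K^2$. This proves part~1. Since
$P\tilde\kappa=(y,Sy)$, we also have
\[
\|P\kappa-p(s_n)\kappa\|\leq\|\kappa-\tilde\kappa\|+\|Sy-s_ny\|\leq2^{3-n}.
\]
Taking $\kappa=g_jv_n$ and using (\ref{see}), we get for $n\geq i,j$
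\[
\|\sigma(m_i)p(\bar t_n)\sigma(g_j)\|
\leq\|m_ip(s_n)g_jv_n\|+\frac1n
\leq\|m_iPg_j\|+2^{3-n}\|m_i\|+\frac1n.
\]
The complementary projections are treated in the same way.\qed

We can now prove the lifting theorem. Write $I=\pi(K^\perp)$. This is an ideal
in $B$, isomorphic to $K^\perp$, and $B/I=C$.

\begin{thm}\label{lift}
Let $A$ be separable, let $K$ be any ideal in $A$, and let $(R,R')$ be a pair
on $A/K$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is a semiregular operator $S=S^{**}$ on $A$ such that
$S|_K$ is regular, $\pi(S)=R$ and $\pi(S^*)=R'$.
\item[\rm(b)] $R|_I$ and $R'|_I$ are the adjoints of each other.
\end{enumerate}
If these conditions hold and $R=R'$, then $S$ can be chosen self-adjoint. In
particular, if $K$ is essential, then {\rm(a)} holds for every pair on $A/K$.
\end{thm}

\prf Assume (a). By lemma~\ref{quot}, $S|_{K^\perp}$ and $S^*|_{K^\perp}$ are
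the adjoints of each other. The isomorphism $\pi:K^\perp\to I$ carries them to
$R|_I$ and $R'|_I$. Indeed, let $g\in G(S)$ with $\pi(g)\in I^2$, and let
$(u_\lambda)$ be an approximate identity of $K^\perp$. Then $gu_\lambda$
converges to an element of $G(S|_{K^\perp})$ with image $\pi(g)$. The same
argument applies to $S^*$. This gives (b).

Assume (b). Choose $d_j$ and $d_j'$ so that the points $(d_j,Rd_j)$ are dense
in $G(R)$ and the points $(d_j',R'd_j')$ are dense in $G(R')$. Apply
proposition~\ref{graph} to $(R,R')$ to get $t_n^0\in B$. Apply it also to the
pair $(\bar R,\bar R')$ on $C$, with the sequences $\bar d_j$ and $\bar d_j'$,
to get $c_n\in C$. For $j\leq n$,
\[
\|(c_n-\bar t_n^{\,0})\bar d_j\|<2^{-n-2},\qquad
\|(c_n-\bar t_n^{\,0})^*\bar d_j'\|<2^{-n-2}.
\]
Lift $c_n-\bar t_n^{\,0}$ to $B$ by lemma~\ref{qc}, and add the lift to
$t_n^0$. We obtain $t_n\in B$, self-adjoint if $R=R'$, with $\bar t_n=c_n$ and
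\[
\|t_nd_j-Rd_j\|<2^{-n-1},\qquad\|t_n^*d_j'-R'd_j'\|<2^{-n-1}\qquad(j\leq n).
\]
(For essential $K$, one simply takes $t_n=t_n^0$.) Thus (\ref{rate}) holds.
Apply proposition~\ref{transfer} with $m_i=1$ and with $(g_j)$ dense in $A^2$.
We get a pair $(S,S')$ that is regular on $K$, and $S=S'$ if $R=R'$. Since
$\pi(S)$ and $\pi(S')$ are closed, we have $R\seq\pi(S)$ and $R'\seq\pi(S')$.
By continuity and (\ref{dist}), for every $g\in A^2$,
\begin{equation}\label{two}
\begin{aligned}
\limsup_n\dist(\sigma(g),G(c_n))&\leq\|(1-P)g\|,\\
\limsup_n\dist(\sigma(g),G(c_n^*))&\leq\|PJg\|.
\end{aligned}
\end{equation}

Let $g\in G(S'^*)$, so that $g\perp JG(S')$. For every $v\in K$, the element
$gv$ is orthogonal to $JG(S'|_K)$. Hence $(1-P)g=0$ in $M(K)^2$. By
(\ref{two}) and the choice of $c_n$, we conclude that $\sigma(g)\in G(\bar R)$.
This means that $\pi(g)=f_1+f_2$ with $f_1\in G(R)$ and $f_2\in I^2$. Both
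$\pi(g)$ and $f_1$ are orthogonal to $JG(R')$. So $f_2$ lies in the graph of
$(R'|_I)^*=R|_I$, and therefore $\pi(g)\in G(R)$. We have shown that
\[
G(R)\seq\pi(G(S))\seq\pi(G(S'^*))\seq G(R).
\]
In particular $\pi(S)=R$, and there is a $g'\in G(S)$ with $g-g'\in K^2$. This
difference is orthogonal to $JG(S'|_K)$, so it lies in $G(S|_K)$. Hence
$g\in G(S)$, and we have proved that $S'^*=S$.

If instead $g\in G(S^*)$, then $PJg=0$, and the second inequality in
(\ref{two}) gives $\sigma(g)\in G(\bar R')$. The same argument now yields
$\pi(S')=R'$ and $S^*=S'$. So $S=S^{**}$ has all the required properties, and
it is self-adjoint when $R=R'$.\qed

\section{Regularity}

We begin with the sufficient condition. Its proof is the argument of
\cite{pi}, \cite{kl} and \cite{df}, included for completeness.

\begin{ppsn}\label{suff}
Let $K$ be an ideal in a $C^*$-algebra $A$, and let $S$ be a closed
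semiregular operator on $A$ such that $S|_K$ is regular. If {\rm(\ref{new})}
holds, then $S$ is regular.
\end{ppsn}

\prf The closed submodule $N=G(S)+JG(S^*)$ contains $K^2$. Suppose that
$N\neq A^2$. Then the matrices with columns in $N$ form a proper closed right
ideal in $M_2(A)$, and such an ideal is annihilated by a pure state
(\cite{dix}, 2.9.5). So there are an irreducible representation $\rho$ of $A$
on a space $H$ and a nonzero vector $(\eta,\zeta)\in H^2$ orthogonal to
$\rho(N)H$. As $N\supseteq K^2$, we must have $\rho(K)=0$. By (\ref{new}),
$\rho(D(S))H=\rho(A)H=H$. The formula $T\rho(a)\xi=\rho(Sa)\xi$ therefore
defines an operator on all of $H$, whose adjoint extends the densely defined
map $\rho(b)\xi\mapsto\rho(S^*b)\xi$. By the closed graph theorem, $T$ is
bounded. Orthogonality to $\rho(G(S))H$ gives $\eta=-T^*\zeta$, and
orthogonality to $\rho(JG(S^*))H$ gives $\zeta=T\eta$. Hence
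$(1+T^*T)\eta=0$, so $\eta=\zeta=0$, a contradiction.\qed

\begin{rmrk}
{\rm If (\ref{pal}) holds, every irreducible representation of $A/K$ sends
some element of $\pi(D(S))$ to a nonzero scalar. So (\ref{pal}) implies
(\ref{new}). The converse fails. If $A/K$ is the algebra of all
$f\in C([0,1],M_2)$ with $f(0)\in\mathbb{C}e_{11}$, then the centre vanishes
at $0$. In this case (\ref{pal}) never holds, while (\ref{new}) always does.}
\end{rmrk}

The next lemma imposes a boundary condition in a single representation, as in
the example in section~2 of \cite{pa1}.

\begin{lmma}\label{shrink}
Let $R$ be a closed semiregular operator on $B$, and let $\rho$ be an
irreducible representation with $\rho(D(R))\neq\rho(B)$. Then $R^*$ has a
closed densely defined restriction $R'\neq R^*$ that agrees with $R^*$ on
$\ker\rho$.
\end{lmma}

\prf Let $U=\{b\in D(R^*):\|b\|\leq1\}$, which is dense in the unit ball of
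$B$. Suppose that $\|\rho(R^*b)\|\leq c$ for all $b\in U$. Then the identity
$b^*Ra=(R^*b)^*a$ gives $\|\rho(Ra)\|\leq c\|\rho(a)\|$ for $a\in D(R)$. The
operator $\rho(R)$ on $\rho(B)$ is closed and densely defined by
lemma~\ref{quot}, so it would be everywhere defined, contrary to the
hypothesis. Thus $\rho(R^*U)$ is unbounded. By the uniform boundedness
principle, there is a vector $\xi$ such that the map
\[
\psi(b)=\rho(R^*b)^*\xi,\qquad b\in D(R^*),
\]
is unbounded on $U$. Note that $\psi$ is conjugate-linear and that
$\psi(bx)=\rho(x)^*\psi(b)$ for $x\in B$. Let $R'$ be the restriction of $R^*$
to the right ideal $\ker\psi$. It is closed, differs from $R^*$, and agrees
with $R^*$ on $\ker\rho$.

To see that it is densely defined, let $b\in D(R^*)$ and $\eps>0$. Choose
$b_1\in D(R^*)$ with $\|b_1\|<\eps$ and $\|\psi(b_1)\|=1$. By Kadison's
theorem, there is an $x\in B$ with $\rho(x)^*\psi(b_1)=\psi(b)$ and
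$\|x\|\leq\|\psi(b)\|+1$. Then $b-b_1x$ lies in $\ker\psi$ and is within
$\eps(\|\psi(b)\|+1)$ of $b$.\qed

\begin{thm}\label{exact}
Let $K$ be an essential ideal in a separable $C^*$-algebra $A$, and let $R$ be
a closed semiregular operator on $A/K$. Let ${\cal L}(R)$ be the set of closed
semiregular operators $S$ on $A$ such that $S|_K$ is regular and $\pi(S)=R$.
Then ${\cal L}(R)$ is nonempty, and the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $D(R)+Q=A/K$ for every primitive ideal $Q$ of $A/K$.
\item[\rm(b)] Every $S\in{\cal L}(R)$ is regular.
\item[\rm(c)] $S^{**}$ is regular for every $S\in{\cal L}(R)$.
\end{enumerate}
\end{thm}

\prf Theorem~\ref{lift}, applied to $(R,R^*)$, shows that ${\cal L}(R)$ is
nonempty. Proposition~\ref{suff} shows that (a) implies (b), and (b) clearly
implies (c). Suppose that (a) fails, and take $R'$ from lemma~\ref{shrink}.
The pair $(R,R')$ is not regular, since $R'\neq R^*$. By theorem~\ref{lift},
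it equals $(\pi(S),\pi(S^*))$ for some $S=S^{**}\in{\cal L}(R)$. By
lemma~\ref{quot}, this $S$ is not regular. So (c) fails.\qed

\begin{rmrk}
{\rm The theorem holds for an arbitrary ideal $K$ and any $R$ with $R|_I$
regular, provided (a) is required only for $Q\supseteq I$. Indeed, each
$S\in{\cal L}(R)$ is then regular on $K$ and on $K^\perp$, so
proposition~\ref{suff} can be applied to $K+K^\perp$. In the other direction,
$R'$ agrees with $R^*$ on $I$, so theorem~\ref{lift} still applies.}
\end{rmrk}

If one asks about all operators at once, separability can be relaxed.

\begin{thm}\label{alg}
Let $K$ be a $\sigma$-unital essential ideal in a $\sigma$-unital
$C^*$-algebra $A$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every primitive quotient of $A/K$ is unital.
\item[\rm(b)] Every closed semiregular $S$ on $A$ with $S|_K$ regular is
regular.
\item[\rm(c)] Every closed semiregular $S$ on $A$ with $S|_K$ regular has
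$S^{**}$ regular.
\item[\rm(d)] Every self-adjoint $S$ on $A$ with $S|_K$ regular is regular.
\end{enumerate}
\end{thm}

\prf A unital $C^*$-algebra has no proper dense right ideal, so (a) implies
(b) by proposition~\ref{suff}. Clearly (b) implies (c), and (c) implies (d).
Suppose that (a) fails, and let $\rho$ be an irreducible representation of $B$
with $\rho(B)$ nonunital. We shall apply proposition~\ref{transfer} to a
sequence modelled on truncated Jacobi matrices.

Let $h\in A$ be strictly positive, and put $h_0=\pi(h)$. Choose
$\phi_j\in C_c(0,\infty)$ with $0\leq\phi_j\leq1$ so that the elements
$e_j=\phi_j(h)$ form an approximate identity of $A$. The operator $\rho(h_0)$
is injective but not invertible, so $0$ is an accumulation point of its
spectrum. Hence there are real functions $f_l\in C_c(0,\infty)$, with disjoint
supports shrinking to $0$, and orthonormal vectors $\xi_l$ such that
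$\rho(f_l(h_0))\xi_l=\xi_l$ for $l\geq1$. By Kadison's theorem, choose a
self-adjoint $y_l\in B$ such that $\rho(y_l)$ interchanges $\xi_l$ and
$\xi_{l+1}$. Put $x_l=f_{l+1}(h_0)y_lf_l(h_0)$. Then
\[
\rho(x_l)\xi_m=\delta_{m,l}\,\xi_{l+1},\qquad
\rho(x_l)^*\xi_m=\delta_{m,l+1}\,\xi_l.
\]
Let $\eta=\sum_{l\geq1}2^{-l}\xi_l$. For $n\geq2$, put
$\eta_n=\sum_{l<n}2^{-l}\xi_l$ and $\omega_n=\|\eta_n\|\xi_n$. Let
$\alpha_1,\ldots,\alpha_n$ be the coordinates of $\eta_n+\omega_n$, and define
\[
t_n=i\sum_{l<n}\lambda_l(x_l-x_l^*),\qquad
\lambda_l=-\frac{\alpha_1^2+\cdots+\alpha_l^2}{\alpha_l\alpha_{l+1}}.
\]
This element is self-adjoint. With the convention that terms involving the
indices $0$ or $n+1$ vanish, the $l$th coordinate of
$\rho(t_n)(\eta_n+\omega_n)$ is
$i(\lambda_{l-1}\alpha_{l-1}-\lambda_l\alpha_{l+1})$. This equals $i\alpha_l$
for $l<n$ and $-i\alpha_n$ for $l=n$. Thus
\[
\rho(t_n)(\eta_n+\omega_n)=i(\eta_n-\omega_n).
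\]
It follows that $(\eta_n+\omega_n,\,i\eta_n-i\omega_n)$ lies in the graph of
$\rho(t_n)$, and that $(\eta_n-\omega_n,\,i\eta_n+i\omega_n)$ is orthogonal to
this graph. Hence
\[
\rho(p(t_n))(\eta_n,i\eta_n)=\tfrac12(\eta_n+\omega_n,\ i\eta_n-i\omega_n).
\]
Choose $a\in A$ with $\rho(\pi(a))\xi_1=\eta$, and put $g=(a,ia)$. For fixed
$j$ and large $n$ we have $\rho(\pi(e_j))\xi_n=0$. Taking the matrix
coefficient between $\xi_1$ and $(\xi_n,0)$, and using $\eta_n\to\eta$, we get
\begin{equation}\label{escape}
\liminf_n\|(1-\pi(e_j))\,p(t_n)\,\pi(g)\|\geq\tfrac12\|\eta\|
\qquad\mbox{for every }j.
\end{equation}

The coefficient $\lambda_l$ does not depend on $n$ once $n\geq l+2$. Also, for
fixed $j$, both $x_l\pi(e_j)$ and $x_l^*\pi(e_j)$ vanish for large $l$. So
$t_n\pi(e_j)$ is eventually constant in $n$, and a subsequence of $(t_n)$
satisfies (\ref{rate}) with $d_j=d_j'=\pi(e_j)$. Apply
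proposition~\ref{transfer} with $m_j=1-e_j$ and $g_j=g$. We get a closed
symmetric operator $S$ such that $S|_K$ is self-adjoint and regular. By
(\ref{escape}), its graph projection satisfies
$\|(1-e_j)Pg\|\geq\|\eta\|/2$ for all $j$. Therefore $Pg\notin A^2$, and by
lemma~\ref{ess}, $S^{**}$ is not regular. Since $S|_K$ is self-adjoint,
$PJ=J(1-P)$, so the same lemma gives $S^{**}=S^*$. Thus $S^{**}$ is
self-adjoint, is regular on $K$, and violates (d).\qed

The countability assumptions cannot simply be dropped. In theorem~\ref{alg},
take $A=C([0,\omega_1],\cpt)$ and $K=C_0([0,\omega_1),\cpt)$, where $\omega_1$
is the first uncountable ordinal. Then $A$ is $\sigma$-unital, but $K$ is not.
A projection $P\in M_2(M(K))$ is a continuous function from $[0,\omega_1)$
into a metrizable space, namely the projections on $\clh^2$ with the strong
topology. Such a function is eventually constant, so $PA^2\seq A^2$. By
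lemma~\ref{ess}, condition (c) holds, although $A/K=\cpt$ is primitive and
nonunital. In general, therefore, Pal's conclusion is not decided by the
quotient alone.

In theorem~\ref{lift}, it is not enough that $A$ and $K$ be $\sigma$-unital.
Take $A=C(\beta\mathbb{N},\cpt)$ and $K=C_0(\mathbb{N},\cpt)$. Let $R$ be the
inverse of a strictly positive element of $B$, which is a regular self-adjoint
operator. Apply lemma~\ref{shrink} to the evaluations at the $2^{\mathfrak c}$
points of $\beta\mathbb{N}\setminus\mathbb{N}$. The resulting symmetric
restrictions of $R$ are distinct, because the kernels of two different
evaluations add up to $B$. But by lemma~\ref{ess}, there are only
$\mathfrak c$ operators $S=S^{**}$ on $A$ that are regular on the separable
algebra $K$.

\section{Examples}

Let $X$ be a second countable locally compact Hausdorff space, and let
$Y\seq X$ be closed, nonempty and nowhere dense. Take $A=C_0(X,\cpt)$ and
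$K=C_0(X\setminus Y,\cpt)$. For any closed densely defined symmetric operator
$T$ on $\clh$, the set
\[
\{f\in C_0(Y,\cpt)^2:\ f(y)\clh\seq G(T)\mbox{ for all }y\in Y\}
\]
is the graph of a closed densely defined symmetric operator on $A/K$. By
theorem~\ref{lift}, there is a self-adjoint operator on $A$ that is regular
over $X\setminus Y$ and whose fibre at every point of $Y$ is exactly $T$.
Hilsum's operator is of this kind, with $Y$ a point and $T$ of deficiency
indices $(1,1)$. We now see that the indices are unrestricted. For instance,
$T$ can be $i\,d/dx$ on a half-line, which has no self-adjoint extension, and
$Y$ can be a Cantor set of positive measure in $[0,1]$.

Next, let $A$ be a separable $C^*$-algebra on $\clh$ that contains $K=\cpt$.
The regular self-adjoint operators on $\cpt$ correspond to the self-adjoint
operators on $\clh$, with the same graph projection. So theorem~\ref{lift} and
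lemma~\ref{ess} give the following concrete statement. For every closed
densely defined symmetric operator $R$ on $A/\cpt$, there is a self-adjoint
operator $T$ on $\clh$ such that
\[
G(R)=\{(\pi(a),\pi(Ta)):\ a\in A,\ a\clh\seq D(T),\ Ta\in A\}.
\]
Consider, for example, the algebra $C_0(\mathbb{C}_q)$ of the quantum complex
plane. It is nonunital, acts irreducibly on $\ell^2(\mathbb{Z})$, and has a
character $\phi$ whose kernel is the ideal of compact operators (\cite{pa2},
lemma~4.1). Closed semiregular operators on the compacts are regular
(\cite{pa1}, proposition~5.1). By proposition~\ref{suff}, the same is
therefore true on $C_0(\mathbb{C}_q)$. The algebra
$A=C_0(\mathbb{C}_q)\otimes C_0(\mathbb{C}_q)$ is again an essential extension
of the compacts, but it behaves differently. The map ${\rm id}\otimes\phi$
exhibits $C_0(\mathbb{C}_q)$ as a nonunital primitive quotient of $A/K$. By
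theorem~\ref{alg}, the product of two quantum planes carries self-adjoint
operators that are not regular.

\end{document}
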